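# Sharp remainders for Hardy inequalities in general domains

Claude

*Autonomous unpublished manuscript*

## Preface

We study Hardy inequalities involving the distance $d$ to the boundary, in two directions.

(i) We compute the best constant of the remainder term in the $L^1$ weighted Hardy inequality, for which Psaradakis gave lower and upper bounds. For weight exponents $s\ge2$ it equals the infimum of $-\Delta d$. On a $\mathcal C^2$ domain this is $n-1$ times the infimum of the mean curvature. The formula extends to nonsmooth sets, and we find the exact range of $s$ in which it holds for every open set.

(ii) On sets with $-\Delta d\ge0$ we add the critical Sobolev term to the sharp $L^p$ Hardy inequality for all $1<p<n$, with a constant independent of the set. For $p=n$ we obtain the Moser–Trudinger inequality with the sharp exponent, which proves a conjecture of Nguyen.

## Notation

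- $n\ge2$, $n'=n/(n-1)$, and $\omega_n$ is the volume of the unit ball.
- $\Omega\subsetneq\mathbb R^n$ is nonempty and open, $F=\mathbb R^n\setminus\Omega$ and $d(x)=\operatorname{dist}(x,F)$.
- $\mathcal L^n$ is Lebesgue measure and $\mathcal H^{n-1}$ is Hausdorff measure.
- If $\partial\Omega$ is of class $\mathcal C^2$, then $H$ is its mean curvature (equal to $1$ for the unit ball) and $\underline H=\inf_{\partial\Omega}H$.
- For $p,s\ge1$ the Hardy difference is
$$I_{p,s}[u]:=\int_\Omega\frac{|\nabla u|^p}{d^{s-p}}\,dx-\Big(\frac{s-1}{p}\Big)^p\int_\Omega\frac{|u|^p}{d^s}\,dx .$$

# 1 Introduction

## 1.1 Hardy inequalities with remainder terms

The inequality $I_{p,s}\ge0$ holds on $C_c^\infty(\Omega)$ whenever
$$-\Delta d\ge0\quad\text{in the sense of distributions in }\Omega; \tag{$\mathfrak C$}$$
see [BFT] and [Ps]. Convex sets satisfy $(\mathfrak C)$. For $\mathcal C^2$ domains, $(\mathfrak C)$ is equivalent to $H\ge0$ ([Ps1], [LLL]).

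**Homogeneous remainders.** Let $\mathcal B_1(\Omega,s)\in[-\infty,\infty)$ be the supremum of all $\lambda\in\mathbb R$ such that
$$\int_\Omega\frac{|\nabla u|}{d^{s-1}}dx\ge(s-1)\int_\Omega\frac{|u|}{d^s}dx+\lambda\int_\Omega\frac{|u|}{d^{s-1}}dx\qquad\text{for all }u\in C_c^\infty(\Omega).\tag{1.1}$$
The first main theorem of the thesis [Ps], published in [Ps1], contains the following estimate.

PSARADAKIS (2011) – *For a bounded $\mathcal C^2$ domain with $H>0$ and for $s\ge2$,*
$$(n-1)\underline H\le\mathcal B_1(\Omega,s)\le\frac{n-1}{|\partial\Omega|}\int_{\partial\Omega}H\,dS.\tag{1.2}$$

These bounds agree only when $H$ is constant. The exact value was found there for balls and strips.

**Sobolev remainders.** Let $1<p<n$ and $p^*=np/(n-p)$. The Hardy–Sobolev–Maz'ya inequality is
$$I_{p,p}[u]\ge c\Big(\int_\Omega|u|^{p^*}dx\Big)^{p/p^*}.\tag{1.3}$$
It goes back to Maz'ya [Mz], for $p=2$ in a half-space. Filippas, Maz'ya and Tertikas [FMT] proved it for $p\ge2$ on bounded $\mathcal C^2$ domains satisfying $(\mathfrak C)$, with $c$ depending on $\Omega$. On convex domains, Frank and Loss [FrL] obtained $c=c(n,p)$ for $p\ge2$, and Banerjee, Kijaczko and Sahu [BKS] recently did so for $1<p<2$. The last two papers compare $d$ with a directional mean distance, and this comparison uses convexity.

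For $p>n$, the Hardy–Sobolev and Hardy–Morrey inequalities of [Ps] involving $d$ were developed further by Filippas and Psaradakis [FP].

For $p=n$, Wang and Ye [WY] proved a sharp Hardy–Moser–Trudinger inequality in the disk. Lu and Yang [LY] extended it to bounded convex planar domains. Nguyen [Ng] proved it in the $n$-dimensional ball, with a weight $|x|^{-\beta}$, and conjectured it for all bounded convex domains. Partial results under $(\mathfrak C)$ are in [FP] and [dBPP].

## 1.2 Main results

### 1.2.1 Part I: $L^1$ Hardy inequalities with weights

Set
$$\Lambda(\Omega):=\sup\{\lambda\in\mathbb R:\ -\Delta d\ge\lambda\text{ in the sense of distributions in }\Omega\},$$
with $\sup\emptyset=-\infty$.

**Theorem I** *Let $s\ge2$, and assume at least one of the following:*

(a) *$\Lambda(\Omega)>-\infty$;*

(b) *$\mathcal H^{n-1}(Q\setminus\Omega)>0$ for every open ball $Q$ centered on $\partial\Omega$;*

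(c) *$s>(n+1)/2$.*

*Then*
$$\mathcal B_1(\Omega,s)=\Lambda(\Omega).$$
*In particular, if $\partial\Omega$ is of class $\mathcal C^2$, then $\mathcal B_1(\Omega,s)=(n-1)\underline H$ for all $s\ge2$.*

Thus the lower bound in (1.2) is always the exact value, without boundedness or any sign condition on $H$. Condition (a) covers all sets satisfying $(\mathfrak C)$. Condition (b) covers all sets that are the interior of their closure. Condition (c) places no restriction on $\Omega$, and its threshold is optimal (Remark 3.2). Taking $\lambda=0$ gives a converse to the Hardy inequality.

**Corollary** *Let $s\ge2$ and assume* (b) *or* (c). *Then $I_{1,s}\ge0$ on $C_c^\infty(\Omega)$ if and only if $\Omega$ satisfies $(\mathfrak C)$.*

The restriction $s\ge2$ is also optimal. For smaller $s$ the sharp curvature bound is strictly larger.

**Theorem II** *Let $1\le s<2$ and $\Lambda(\Omega)=(n-1)H_0>0$. Then*
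$$\mathcal B_1(\Omega,s)\ge(n+1-s)H_0,$$
*with equality when $\Omega$ is a ball.*

We give no formula for $\mathcal B_1$ on general sets in this range. At $s=1$ it is the Cheeger constant.

### 1.2.2 Part II: Hardy–Sobolev type inequalities for $p\le n$

**Theorem III** *Let $\Omega$ satisfy $(\mathfrak C)$ and let $s>1$.*

(i) *If $1<p<n$ and $p<q\le p^*$, there is $c=c(n,p,q,s)>0$ such that for all $u\in C_c^\infty(\Omega)$*
$$I_{p,s}[u]\ge c\Big(\int_\Omega|u|^q\,d^{\,q(n-s)/p-n}dx\Big)^{p/q}.\tag{1.4}$$
*In particular, (1.3) holds with $c=c(n,p)$.*

(ii) *For $p=1$ and $q=n'$, (1.4) holds with $c=c(n,s)>0$ if $s<2-1/n$. If $s\ge2-1/n$, it fails in a half-space.*

No smoothness, convexity or finite inner radius is assumed. We do not determine the best value of $c$.

**Theorem IV** *Let $\Omega$ satisfy $(\mathfrak C)$ and have finite volume. Let $0\le\beta<n$ and $\alpha_n=n(n\omega_n)^{1/(n-1)}$. Then every $u\in C_c^\infty(\Omega)$ with $I_{n,n}[u]\le1$ satisfies*
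$$\int_\Omega\exp\Big(\big(1-\tfrac\beta n\big)\alpha_n|u|^{n'}\Big)\frac{dx}{|x|^\beta}\le C(n,\beta)\,[\mathcal L^n(\Omega)]^{1-\beta/n}.\tag{1.5}$$
*If $\beta=0$ or $0\in\Omega$, then $\alpha_n$ cannot be increased.*

The convex case is the conjecture of [Ng].

# 2 The distance function

If $\Lambda(\Omega)>-\infty$, then $\mu:=-\Delta d$ is a Radon measure on $\Omega$. For every Lipschitz $f$ with compact support in $\Omega$,
$$\int_\Omega f\,d\mu=\int_\Omega\nabla f\cdot\nabla d\,dx.\tag{2.1}$$
As in [Ps, Lemma 4.1], the choice $f=|u|d^{1-s}$ gives
$$\mathcal B_1(\Omega,s)\ge\Lambda(\Omega)\qquad(s\ge1).\tag{2.2}$$

We use the classical equivalence of distributional and viscosity supersolutions (see [I]). For locally Lipschitz $f$, one has $-\Delta d\ge f$ in an open subset of $\Omega$ if and only if $-\Delta\phi(x_0)\ge f(x_0)$ whenever a smooth $\phi$ touches $d$ from below at a point $x_0$ of that subset.

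Given $x_0\in\Omega$, let $y_0\in F$ be a nearest point, and write $t_0=d(x_0)$ and $e=(x_0-y_0)/t_0$. If $\phi$ touches $d$ from below at $x_0$, it also touches $|x-y_0|$ from below. Hence
$$\nabla\phi(x_0)=e,\qquad\phi_{ee}(x_0)\le0.\tag{2.3}$$

**Lemma 2.1.** *Suppose that $-\Delta d\ge\lambda$ fails in $\Omega$. Then there are $y_0\in\partial\Omega$ and a smooth function $\rho$ on a neighborhood $N$ of $y_0$ such that*
$$\rho(y_0)=0,\qquad|\nabla\rho|=1,\qquad-\Delta\rho<\lambda,\qquad F\cap N\cap\{\rho\ge0\}=\{y_0\}.$$

**Proof.** Some smooth $\phi$ touches $d$ from below at a point $x_0$, with $-\Delta\phi(x_0)<\lambda$. Subtracting a small multiple of $|x-x_0|^2$, we may assume that the contact is strict. If $x\ne x_0$ is near $x_0$ and $\phi(x)\ge t_0$, then $d(x)>t_0$, so $x-t_0e\in\Omega$.

Let $\rho$ be the signed distance to the hypersurface $\{\phi=t_0\}-t_0e$, with $\nabla\rho(y_0)=e$. By (2.3),
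$$-\Delta\rho(y_0)=-\Delta\phi(x_0)+\phi_{ee}(x_0)<\lambda.$$
It remains to take $N$ small. ■

**Remark 2.2.** The lemma recovers the fact that $\Lambda(\Omega)=(n-1)\underline H$ for $\mathcal C^2$ boundaries (cf. [Ps1], [LLL]). If $-\Delta d\ge\lambda$ fails, comparison of curvatures at $y_0$ gives $(n-1)H(y_0)\le-\Delta\rho(y_0)<\lambda$. Conversely, $d$ is $C^2$ in $\Omega$ near each $y\in\partial\Omega$, and $-\Delta d(x)\to(n-1)H(y)$ as $x\to y$. □

For $\mathcal C^2$ domains the next estimate is due to Lewis, Li and Li [LLL].

**Lemma 2.3.** *If $-\Delta d\ge(n-1)H_0>0$, then $d\le1/H_0$ and $(1-H_0d)\,\mu\ge(n-1)H_0\,dx$.*

**Proof.** Let $x_0\in\Omega$, $0<\tau<t_0$ and $x_\tau=x_0-\tau e$. The function $t_0-|x-x_0|$ touches $d$ from below at $x_\tau$, so $1/\tau\ge H_0$. Hence $t_0\le1/H_0$.

Suppose that $l:=1-H_0t_0>0$ and that $\phi$ touches $d$ from below at $x_0$. Let $\Pi$ be the orthogonal projection onto $e^\perp$, and put $z(x)=x_0+l\,\Pi(x-x_\tau)$. Since $d$ is 1-Lipschitz, $\phi(z(x))-|z(x)-x|$ touches $d$ from below at $x_\tau$. Therefore
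$$(n-1)H_0\le l^2(-\Delta\phi+\phi_{ee})(x_0)+(n-1)(1-l)^2/\tau.$$
Letting $\tau\uparrow t_0$ and using (2.3), we find $-l\,\Delta\phi(x_0)\ge(n-1)H_0$. This proves the claim on $\{d<1/H_0\}$. Both measures vanish on the Lebesgue null set $\{d=1/H_0\}$. ■

# 3 $L^1$ Hardy inequalities with weights

## 3.1 Slicing

Let $v\ge0$ be a bounded $BV$ function with compact support in $\Omega$. We define $I_{1,s}[v]$ with $|Dv|$ in place of $|\nabla v|\,dx$. By mollification, (1.1) and the case $p=1$ of (1.4) extend to such $v$ whenever they hold on $C_c^\infty(\Omega)$. Put
$$v_t=v\chi_{\{d>t\}},\qquad P_v(t)=|Dv|(\{d\le t\}),\qquad A_v(t)=\int_{\{d=t\}}v\,d\mathcal H^{n-1}.$$
For $s>1$ we have $d^{1-s}=(s-1)\int_d^\infty t^{-s}dt$. Together with the coarea formula, this gives
$$I_{1,s}[v]=(s-1)\int_0^\infty t^{-s}\big(P_v(t)-A_v(t)\big)dt.\tag{3.1}$$
Approximate $\chi_{\{d>t\}}$ by $\min\{1,(d-t)_+/\delta\}$ and let $\delta\downarrow0$. At each Lebesgue point $t$ of $A_v$, lower semicontinuity of the variation yields
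$$|Dv_t|(\mathbb R^n)\le|Dv|(\{d>t\})+A_v(t),\qquad|D(v-v_t)|(\mathbb R^n)\le P_v(t)+A_v(t).\tag{3.2}$$

Set $J(v)=|Dv|(\mathbb R^n)-\lambda\int v\,dx$. By (3.2), for a.e. $t$,
$$J(v)-J(v_t)\ge P_v(t)-A_v(t)-\lambda\int_{\{d\le t\}}v\,dx.$$
Multiplying by $t^{-s}$ and integrating, we see that (1.1) implies
$$\int_0^\infty t^{-s}\big(J(v)-J(v_t)\big)dt\ge0.\tag{3.3}$$

## 3.2 Proof of Theorem I

By (2.2) and Remark 2.2, it suffices to prove the following proposition. If $\mathcal B_1(\Omega,s)>\Lambda(\Omega)$, we apply it with $\lambda$ strictly between these numbers, and it excludes each of (a), (b) and (c).

**Proposition 3.1.** *Let $s\ge2$. Suppose that (1.1) holds with constant $\lambda$, but $-\Delta d\ge\lambda$ fails. Then $\mathcal H^{n-1}(Q\cap F)=0$ for some ball $Q$ centered on $\partial\Omega$. Moreover, $\Lambda(\Omega)=-\infty$ and $s\le(n+1)/2$.*

The idea is to push the surface of Lemma 2.1 slightly into $F$ and to measure the cost $m(t)$ of going around the obstacle $\{d<t\}$. Inequality (3.3) forces $m$ to be very flat at $t=0$. A contraction argument shows that this is possible only if $m(0+)=0$, and then $F$ is locally removable.

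**Proof.** Constants in this proof do not depend on $t$, $\varepsilon$ or $v$.

*Step 1: an obstacle problem.* Take $y_0$ and $\rho$ from Lemma 2.1, and put $b=\lambda+\Delta\rho>0$. Use normal coordinates $\xi=(\xi',\xi_n)$ centered at $y_0$: here $\xi_n=\rho$, and $\xi'$ parametrizes the nearest point on $\{\rho=0\}$. In these coordinates
$$|\nabla v|^2=g_\xi(\partial'v)+(\partial_nv)^2,\qquad\nabla\rho\cdot\nabla v=\partial_nv,\qquad dx=j(\xi)\,d\xi,$$
where $g_\xi$ is a positive definite quadratic form. Since $g$, $j$ and $b$ are smooth and positive, there is $L$ such that, near $0$, each of them changes by a factor at most $e^{L|\xi-\tilde\xi|}$ between $\xi$ and $\tilde\xi$. Fix $r>0$ so that this holds on $\{|\xi|\le4r\}$ and $4Lr\le1$.

By compactness, there is $\eta\in(0,r/4)$ such that every point of $F$ with $|\xi|\le4r$ and $\xi_n\ge-\eta$ has $|\xi|<r/2$. From now on replace $\xi_n$ by $\xi_n+\eta$. In the new coordinates write
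$$G_a=\{|\xi|<a\},\qquad G_a^+=G_a\cap\{\xi_n>0\},\qquad\chi=\chi_{\{\xi_n>0\}}.$$
Then $y_0\in G_r^+$, and there is $t_1>0$ with $d\ge t_1$ on $G_{3r}^+\setminus G_r$.

For $0<t<t_1$, let $\mathcal A_t$ consist of the functions $v\in BV(G_{3r})$ such that
$$0\le v\le\chi,\qquad v=\chi\ \text{ outside }G_r,\qquad v=0\ \text{ on }\{d<t\}.$$
Define
$$\Psi(v)=\int_{G_{3r}}\big(|Dv|-\nabla\rho\cdot Dv\big)+\int_{G_{3r}}b\,(\chi-v)\,dx,\qquad m(t)=\inf_{\mathcal A_t}\Psi.$$
Both integrands are nonnegative measures carried by $\overline{G_r}$, because $|D\chi|=\nabla\rho\cdot D\chi$. The function $m$ is nondecreasing. It is bounded, since $\chi\cdot\chi_{G_{3r}\setminus G_r}$ belongs to every $\mathcal A_t$.

*Step 2: $m$ is flat.* Fix $\zeta\in C_c^\infty(G_{3r})$ with $0\le\zeta\le1$ and $\zeta=1$ on $G_{2r}$. For $v\in\mathcal A_t$, integration by parts gives
$$J(\zeta v)=\int\big(|D(\zeta v)|-\nabla\rho\cdot D(\zeta v)\big)-\int b\,\zeta v\,dx=\Psi(v)+J(\zeta\chi).$$
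Let $v\in\mathcal A_\varepsilon$ and apply (3.3) to $\zeta v$. There are three ranges of $t$.

- For $t<\varepsilon$ the integrand vanishes.
- For a.e. $t\in(\varepsilon,t_1)$ we have $v_t\in\mathcal A_t$, so $J(\zeta v)-J(\zeta v_t)\le\Psi(v)-m(t)$.
- For $t\ge t_1$ we have $J(\zeta v)-J(\zeta v_t)\le\Psi(v)+C$.

Taking the infimum over $v$ gives $\int_\varepsilon^{t_1}t^{-s}(m(t)-m(\varepsilon))\,dt\le C$. By monotone convergence,
$$\int_0^{t_1}t^{-s}\big(m(t)-m(0+)\big)dt<\infty.\tag{3.4}$$

*Step 3: contraction.* Let $v\in\mathcal A_t$, extended by $\chi$ to all $\xi\in\mathbb R^n$. Put $\theta=1-ct$ and $\tilde v(\xi)=v(\xi/\theta)$. We choose $c>0$ so small that $\theta\ge1/2$ and that the map $\xi\mapsto\xi/\theta$ moves points of $G_r$ by a Euclidean distance at most $t/2$. Then $\tilde v\in\mathcal A_{t/2}$.

In coordinates, the first integrand of $\Psi$ is $\Phi(\xi,D_\xi v)$, where
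$$\Phi(\xi,\pi)=j(\xi)\Big(\sqrt{g_\xi(\pi')+\pi_n^2}-\pi_n\Big).$$
The function $a\mapsto\sqrt{a+\pi_n^2}-\pi_n$ is concave and nonnegative on $[0,\infty)$. Multiplying $a$ by $k\ge1$ therefore increases it by a factor at most $k$. Hence
$$\Phi(\theta\xi,\pi)\le e^{2Lr(1-\theta)}\Phi(\xi,\pi)\qquad(|\xi|\le r),$$
and the same bound holds for $jb$. The change of variables contributes $\theta^{n-1}$ to the first integral and $\theta^n$ to the second. Thus
$$\Psi(\tilde v)\le\theta\,e^{2Lr(1-\theta)}\Psi(v)\le e^{-ct/2}\Psi(v).$$
It follows that $m(0+)\le m(t/2)\le e^{-ct/2}m(t)$, and so $m(t)-m(0+)\ge\frac c2\,t\,m(0+)$.

Since $s\ge2$, (3.4) forces $m(0+)=0$. Then (3.4) and monotonicity give
$$t^{1-s}m(t)\le C\int_t^{2t}\tau^{-s}m(\tau)\,d\tau\to0\qquad(t\downarrow0).$$

*Step 4: $F$ is small near $y_0$.* Choose $v^t\in\mathcal A_t$ with $\Psi(v^t)=o(t^{s-1})$. Fix a ball $Q=B_{R_0}(y_0)\Subset G_r^+$ with $|\lambda|R_0\le1/2$. Take $\psi\in C_c^\infty(G_r^+)$ with $0\le\psi\le1$ and $\psi=1$ on $Q$. Since $b$ is bounded below,
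$$|Dv^t|(Q)\le\Psi(v^t)+\int\psi\nabla\rho\cdot Dv^t=\Psi(v^t)+\int(1-v^t)\operatorname{div}(\psi\nabla\rho)\,dx\le C\Psi(v^t).$$
Consequently
$$|Dv^t|(Q)+\int_Q(1-v^t)\,dx=o(t^{s-1}).\tag{3.5}$$
The function $1-v^t$ equals $1$ near $F\cap Q$. After a cutoff and mollification, (3.5) shows that compact subsets of $F\cap Q$ have zero 1-capacity. A compact set has zero 1-capacity exactly when it is $\mathcal H^{n-1}$-null ([EG, §5.6.3]). Thus $\mathcal H^{n-1}(F\cap Q)=0$.

*Step 5: $\Lambda(\Omega)=-\infty$.* Suppose that $-\Delta d\ge\lambda'$ in $\Omega$. For $0\le\phi\in C_c^\infty(Q)$, test this with $\phi$ times a mollification of $v^t$. In the limit we obtain
$$\lambda'\int\phi v^t\,dx\le\int v^t\nabla\phi\cdot\nabla d\,dx+\|\phi\|_\infty|Dv^t|(Q).$$
By (3.5), $-\Delta d\ge\lambda'$ in all of $Q$. Since $d(y_0)=0$, the mean of $d$ over $B_R(y_0)$ is then $O(R^2)$. But $d\ge\rho_+$ near $y_0$, so this mean is at least $cR$, a contradiction.

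*Step 6: $s\le(n+1)/2$.* Apply (1.1) to $\phi v^t$, with $0\le\phi\in C_c^1(Q)$. In $Q$ the measure $|Dv^t|$ is carried by $\{d\ge t\}$, so (3.5) gives
$$\int(s-1+\lambda d)\frac{\phi v^t}{d^s}dx\le\int\frac{|\nabla\phi|v^t}{d^{s-1}}dx+o(1).\tag{3.6}$$
Here $s-1+\lambda d\ge1/2$. Take $\phi=\varphi^s$ with $0\le\varphi\in C_c^\infty(Q)$. Young's inequality gives
$$|\nabla\phi|d^{1-s}\le\tfrac14\varphi^sd^{-s}+C|\nabla\varphi|^s,$$
so $\int\varphi^sv^td^{-s}dx$ stays bounded. By Fatou's lemma, $d^{-s}\in L^1_{loc}(Q)$.

We may now pass to the limit in (3.6), replacing $v^t$ by $1$. Put $V(R)=\int_{B_R(y_0)}d^{-s}dx$ and let $\phi$ approach $\chi_{B_R(y_0)}$ through radial functions. Since $d\le R$ on this ball,
$$(s-1-|\lambda|R)V(R)\le RV'(R)\qquad\text{for a.e. }R<R_0.$$
Thus $R^{1-s}e^{|\lambda|R}V(R)$ is nondecreasing, and $V(R)=O(R^{s-1})$ as $R\downarrow0$. On the other hand, $V(R)\ge\omega_nR^{n-s}$. Hence $s-1\le n-s$. ■

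**Remark 3.2.** Let $\Omega=\mathbb R^n\setminus\{0\}$. Then $-\Delta d=-(n-1)/|x|$, so $\Lambda(\Omega)=-\infty$. For $s<n$, integration by parts gives
$$\int|\nabla u||x|^{1-s}dx\ge(n-s)\int|u||x|^{-s}dx.$$
Hence $\mathcal B_1(\Omega,s)\ge0$ whenever $s\le(n+1)/2$. Together with Theorems I and II, this shows that $\mathcal B_1(\Omega,s)=\Lambda(\Omega)$ holds for every $\Omega$ if and only if $s\ge2$ and $s>(n+1)/2$. □

## 3.3 Proof of Theorem II

Insert $f=|u|d^{1-s}(1-H_0d)$ in (2.1). By Lemma 2.3,
$$(n-1)H_0\int_\Omega\frac{|u|}{d^{s-1}}dx\le\int_\Omega\nabla f\cdot\nabla d\,dx\le I_{1,s}[u]-(2-s)H_0\int_\Omega\frac{|u|}{d^{s-1}}dx.$$
This is the lower bound.

In the unit ball, test (1.1) with $\chi_{B_{1-\delta}}$, as in [Ps, §4.3]. Integrating by parts and letting $\delta\downarrow0$, we obtain
$$\mathcal B_1\le(n-1)\frac{\int_0^1(1-r)^{1-s}r^{n-2}dr}{\int_0^1(1-r)^{1-s}r^{n-1}dr}=n+1-s.$$
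Other balls follow by scaling. ■

# 4 Hardy–Sobolev type inequalities for $p\le n$

Throughout this section $(\mathfrak C)$ holds, so $\mu\ge0$. Constants never depend on $\Omega$ or $u$. Replacing $u$ by $|u|$, we assume that $u\not\equiv0$ is nonnegative and Lipschitz, with compact support in $\Omega$.

## 4.1 The energy on superlevel sets

Let $p,s>1$, $\kappa=(s-1)/p$ and $I=I_{p,s}[u]$. Put
$$w=u^pd^{1-s},\qquad W=d^{n-1}w,\qquad d\sigma=d^{-n}dx.$$
We start from the usual ground state representation (cf. [BFT]). With $a=\nabla u$ and $b=\kappa u\nabla d/d$, define
$$\mathcal R=d^{p-s}\big(|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)\big)\ge0.$$
Since $\nabla w=pu^{p-1}d^{1-s}(a-b)$, we have
$$d^{p-s}|\nabla u|^p=\mathcal R+\kappa^p\frac wd+\kappa^{p-1}\nabla w\cdot\nabla d,\qquad I=\int\mathcal R\,dx+\kappa^{p-1}\int w\,d\mu.\tag{4.1}$$
The bracket defining $\mathcal R$ is continuous and $p$-homogeneous in $(a,b)$, and it is positive unless $a=b$. Compactness of $\{|a|+|b|=1\}$ therefore gives, for every $\varepsilon>0$,
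$$|\nabla w|\le\varepsilon\frac wd+C_\varepsilon\mathcal R,\qquad d^{p-s}|\nabla u|^p\le C\Big(\mathcal R+\frac wd\Big).\tag{4.2}$$
In particular $I>0$, since otherwise $\nabla w=0$.

For $M>0$ let
$$h(M)=\sigma(\{W>M\}),\qquad S(M)=\int(W-M)_+\,d\sigma=\int_M^\infty h(\tau)\,d\tau.$$
Then $\int_{\{W>M\}}(w/d)\,dx=S(M)+Mh(M)$.

The main step is to apply (2.1) to $f_M=(w-Md^{1-n})_+$. Since $0\le f_M\le w$, this gives
$$(n-1)Mh(M)+\int_{\{W>M\}}\nabla w\cdot\nabla d\,dx\le\int w\,d\mu.\tag{4.3}$$

**Lemma 4.1.** *For $0<\delta\le1$ and $0<M\le I$,*
$$\int_{\{W>M\}}\Big(\frac{|\nabla u|^p}{d^{s-p}}+\frac{u^p}{d^s}\Big)dx\le C(n,p,s,\delta)\,I\,(I/M)^\delta.$$

**Proof.** By (4.1)–(4.3), $(n-1)Mh\le C_\varepsilon I+\varepsilon(S+Mh)$. Hence, for $\varepsilon\le1/2$ and all $M>0$,
$$Mh(M)\le C_\varepsilon I+2\varepsilon S(M).\tag{4.4}$$
The norm of $(W-M)_+$ in $L^{n'}(\sigma)$ equals the norm of $f_M$ in $L^{n'}(dx)$. Hölder's inequality, the $L^1$ Sobolev inequality, (4.2) and (4.4) give
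$$S(M)\le C(n)\,h(M)^{1/n}\int|\nabla f_M|\,dx\le h(M)^{1/n}\big(C_\varepsilon I+C(n)\varepsilon S(M)\big).$$
Fixing $\varepsilon$ small, we conclude that $S(M)\le C_1I$ whenever $h(M)\le1$.

Let $M_0=\inf\{M>0:h(M)\le1\}$. By continuity, $S(M_0)\le C_1I$. If $M_0>0$, letting $M\uparrow M_0$ in (4.4) gives $M_0\le CI$. In either case $S(C_2I)\le C_1I$ for some $C_2\ge1$.

Now use (4.4) with $\varepsilon=\delta/2$. Since $S'=-h$ a.e., it says that $M^\delta\big(S(M)+C_{\delta/2}I/\delta\big)$ is nondecreasing. Thus $S(M)\le CI(I/M)^\delta$ for $M\le I$. By (4.4) the same bound holds for $Mh(M)$, and (4.2) then controls the gradient term. ■

## 4.2 Proof of Theorem III(i)

Put $\theta=q/p$ and $\theta^*=n/(n-p)$. We must show that $\int W^\theta d\sigma\le CI^\theta$.

Choose $\delta<\theta-1$. Lemma 4.1 gives $h(M)\le C(I/M)^{1+\delta}$ for $M\le I$. Since $h$ is nonincreasing,
$$\int_{\{W\le2^pI\}}W^\theta d\sigma\le\theta\int_0^{2^pI}M^{\theta-1}h(M)\,dM\le CI^\theta.$$

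For the remaining part let $z=d^{1-n/p}(W^{1/p}-I^{1/p})_+$. Then
$$|\nabla z|^p\le C\big(d^{p-s}|\nabla u|^p+u^pd^{-s}\big)\chi_{\{W>I\}},$$
so $\int|\nabla z|^pdx\le CI$ by Lemma 4.1. On $\{W>2^pI\}$ we have $W^{\theta^*}d^{-n}\le(2z)^{p^*}$. The Sobolev inequality now gives
$$\int_{\{W>2^pI\}}W^\theta d\sigma\le CI^{\theta-\theta^*}\int z^{p^*}dx\le CI^\theta.\qquad■$$

## 4.3 Proof of Theorem III(ii)

Let $1<s<2-1/n$. By the coarea formula and Minkowski's inequality, it suffices to treat $v=\chi_E$, where $E\Subset\Omega$ has finite perimeter. Write $P=P_v$, $A=A_v$, $I=I_{1,s}[v]$ and $V(t)=\int_0^tA$.

Test $\mu\ge0$ with a mollification of $v$ multiplied by $1-\min\{1,(d-t)_+/\delta\}$. Passing to the limit gives $A(t)\le P(t)$ for a.e. $t$. By (3.2) and the isoperimetric inequality for $E\cap\{d\le t\}$,
$$V^{1/n'}\le C(P-A)+2CA.\tag{4.5}$$

Let $R$ be the largest $t\ge0$ with $V(t)\ge\varepsilon t^n$, where $\varepsilon>0$ is to be chosen. Put $X=\int_R^\infty t^{-s}V^{1/n'}dt$, which is finite. Integration by parts gives
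$$\int_R^\infty t^{-s}A\,dt\le s\int_R^\infty t^{-s-1}V\,dt\le s\varepsilon^{1/n}X.$$
For $\varepsilon=\varepsilon(n,s)$ small, (4.5) and (3.1) therefore imply
$$X+\int_R^\infty t^{-s}P\,dt\le CI.$$
Since $V$ and $P$ are nondecreasing,
$$t^{1-s}\big(V(t)^{1/n'}+P(t)\big)\le CI\qquad(t\ge R,\ t>0).$$
In particular $R^{n-s}\le CI$, and $A(t)\le P(R)\le CR^{s-1}I$ for a.e. $t<R$.

The hypothesis on $s$ means that $(1-s)n'>-1$. Splitting the integral at $R$ and integrating by parts on $(R,\infty)$, we obtain
$$\begin{aligned}\int_Ed^{(1-s)n'}dx&=\int_0^\infty t^{(1-s)n'}A\,dt\\&\le CIR^{\frac{n-s}{n-1}}+C\int_R^\infty\big(t^{1-s}V^{1/n'}\big)^{n'}\frac{dt}t\\&\le CI^{n'}+CI^{n'-1}X\le CI^{n'}.\end{aligned}$$
This proves (1.4).

In the half-space $\{x_n>0\}$ take $E=(0,1)^{n-1}\times(\varepsilon,1)$. Then
$$I_{1,s}[\chi_E]=2+2(n-1)\int_\varepsilon^1t^{1-s}dt,\qquad\|d^{1-s}\chi_E\|_{n'}=\Big(\int_\varepsilon^1t^{(1-s)n'}dt\Big)^{1/n'}.$$
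If $s\ge2-1/n$, the ratio of the first quantity to the second tends to $0$ as $\varepsilon\downarrow0$. ■

## 4.4 Proof of Theorem IV

Now $p=s=n$, so $W=u^n$ and $\kappa=1-1/n$. To keep the sharp exponent we need a gradient bound with constant exactly $1$. This is available at one suitably chosen level.

**Lemma 4.2.** *There is $c_0=c_0(n)>0$ such that, for some $m\in(0,\max u)$,*
$$\int_{\{u>m\}}|\nabla u|^ndx+c_0m^n\le I_{n,n}[u].$$

**Proof.** Let $M=m^n\in(0,\max W)$ maximize $M^nS(M)$. The one-sided derivatives at $M$ give
$$Mh(M)\ge nS(M)\ge Mh(M-).$$
Since $h(M-)\ge h(M)$, we get $Mh(M)=nS(M)>0$.

Integrate the first identity in (4.1) over $\{W>M\}$ and use (4.3):
$$\int_{\{u>m\}}|\nabla u|^ndx\le I-\int_{\{u\le m\}}\mathcal R\,dx+\kappa^{n-1}\Big[\kappa\Big(1+\frac1n\Big)-(n-1)\Big]Mh(M).$$
The bracket equals $2-n-n^{-2}$, which is negative. Hence
$$\int_{\{u>m\}}|\nabla u|^ndx+cK\le I,\qquad K:=\int_{\{u\le m\}}\mathcal R\,dx+Mh(M).$$
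It remains to prove that $m^n\le CK$.

The maximality of $M$ gives
$$h(M/2)\le\frac4MS(M/4)\le\frac{4^{n+1}}MS(M)\le Ch(M).$$
Let $m_1=2^{-1/n}m$ and $g=\min\{(u-m_1)_+,\,m-m_1\}$. By (4.2),
$$\int\big(|\nabla g|^n+g^nd^{-n}\big)dx\le C\int_{\{u\le m\}}\mathcal R\,dx+CMh(M/2)\le CK.$$
Apply the $L^1$ Sobolev inequality to $gd^{1-n}$, followed by Hölder's inequality:
$$(m-m_1)\,h(M)^{1/n'}\le C\int\big(d|\nabla g|+g\big)\,d\sigma\le C\,h(M/2)^{1/n'}K^{1/n}.$$
Since $h(M/2)\le Ch(M)$, we obtain $m^n\le CK$. ■

We finish with a truncation argument of the kind introduced by Lam and Lu [LL]. Let $I_{n,n}[u]\le1$ and take $m$ from Lemma 4.2. Then $\delta:=c_0m^n\in(0,1)$, and
$$Z=(1-\delta)^{-1/n}(u-m)_+$$
satisfies $\|\nabla Z\|_n\le1$. Also $u\le(1-\delta)^{1/n}Z+\delta^{1/n}c_0^{-1/n}$. Hölder's inequality for two-term sums gives
$$u^{n'}\le Z^{n'}+c_0^{-1/(n-1)}.\tag{4.6}$$

By Moser [Mo] for $\beta=0$, and by Adimurthi and Sandeep [AS] for $0<\beta<n$, the estimate (1.5) holds in the unit ball for all $W_0^{1,n}$ functions with $\|\nabla Z\|_n\le1$. Schwarz symmetrization and scaling extend it to any open set of finite volume. Applying it to $Z$ and using (4.6) proves (1.5) for $u$.

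Finally, $I_{n,n}[u]\le\|\nabla u\|_n^n$. The optimality of $\alpha_n$ therefore follows from its optimality in [Mo] and [AS]. ■

# Bibliography

[AS] Adimurthi, K. Sandeep, A singular Moser–Trudinger embedding and its applications. *NoDEA* 13 (2007).

[BKS] A. Banerjee, M. Kijaczko, V. Sahu, Hardy–Sobolev–Maz'ya inequalities for $1<p<2$. arXiv:2610.22540.

[BFT] G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants. *Trans. Amer. Math. Soc.* 356 (2004).

[dBPP] G. di Blasio, G. Pisante, G. Psaradakis, A weighted anisotropic Sobolev type inequality and its applications to Hardy inequalities. *Math. Ann.* 379 (2021).

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.

[FMT] S. Filippas, V. Maz'ya, A. Tertikas, Critical Hardy–Sobolev inequalities. *J. Math. Pures Appl.* 87 (2007).

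[FP] S. Filippas, G. Psaradakis, The Hardy–Morrey & Hardy–John–Nirenberg inequalities involving distance to the boundary. *J. Differential Equations* 261 (2016).

[FrL] R. L. Frank, M. Loss, Hardy–Sobolev–Maz'ya inequalities for arbitrary domains. *J. Math. Pures Appl.* 97 (2012).

[I] H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. *Funkcial. Ekvac.* 38 (1995).

[LL] N. Lam, G. Lu, A new approach to sharp Moser–Trudinger and Adams type inequalities: a rearrangement-free argument. *J. Differential Equations* 255 (2013).

[LLL] R. T. Lewis, J. Li, Y. Li, A geometric characterization of a sharp Hardy inequality. *J. Funct. Anal.* 262 (2012).

[LY] G. Lu, Q. Yang, A sharp Trudinger–Moser inequality on any bounded and convex planar domain. *Calc. Var. Partial Differential Equations* 55 (2016).

[Mz] V. G. Maz'ya, *Sobolev Spaces*. Springer, 1985.

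[Mo] J. Moser, A sharp form of an inequality by N. Trudinger. *Indiana Univ. Math. J.* 20 (1971).

[Ng] V. H. Nguyen, The sharp Hardy–Moser–Trudinger inequality in dimension $n$. arXiv:1909.12587.

[Ps] G. Psaradakis, *Hardy Inequalities in General Domains*. Doctoral dissertation, University of Crete, 2011. arXiv:1302.3961.

[Ps1] G. Psaradakis, $L^1$ Hardy inequalities with weights. *J. Geom. Anal.* 23 (2013).

[WY] G. Wang, D. Ye, A Hardy–Moser–Trudinger inequality. *Adv. Math.* 230 (2012).
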